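\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\logic}{\mathcal{L}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\val}[1]{[\![ #1 ]\!]}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title{A definability and reconstruction theorem\\ for first order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this paper we prove that every first order theory can be recovered from the
automorphism group of one Boolean valued model, and that a single element of
this group detects definability. Our starting point is the theorem of Butz and
Moerdijk~\cite{BM}: every theory $T$ has a conservative Boolean valued model in
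which the predicates invariant under all automorphisms are definable. In their
model all the information lies in the action. The group itself is the symmetric
group on a set of the size of the language, whatever $T$ may be.

We will associate with $T$ a conservative Boolean valued model $\M_T$ for which
two stronger statements hold. First, there is \emph{one} automorphism whose
invariant predicates are exactly the definable ones. Secondly, the action can
be dispensed with. Two theories $T$ and $T'$ are bi-interpretable if and only
if $\Aut(\M_T)$ and $\Aut(\M_{T'})$ are isomorphic as \emph{abstract groups},
and every isomorphism between these groups comes from a bi-interpretation. The
theories need not be complete, and their languages may have any cardinality.

The prototype of the second statement is Coquand's theorem, published by
Ahlbrandt and Ziegler~\cite{AZ}, that a countable $\aleph_0$-categorical
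structure is determined up to bi-interpretation by its \emph{topological}
automorphism group. Ben Yaacov and Tsankov~\cite{BT} have recently extended it
to locally $\aleph_0$-categorical structures. For ordinary models the topology
cannot be omitted, by an example of Evans and Hewitt~\cite{EH}. General theories
have been reconstructed from topological \emph{groupoids}; see Awodey and
Forssell~\cite{AF}, Chen~\cite{Chen} and Wrigley~\cite{Wr}. The closest result
is that of Ben Yaacov~\cite{BY,BY2}, who attaches to a theory in a countable
language a topological groupoid whose isomorphism type is a complete invariant
for bi-interpretability. (His work also covers continuous logic, which we do not
consider.) For classical logic, our theorem replaces the groupoid by a group,
and removes both the topology and the countability assumption.

The model consists of continuous sections over a variant of the space of
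enumerated models of~\cite{BM}. As in the localic construction of Joyal and
Tierney~\cite{JT}, we enumerate by $\omega$ even when the language is
uncountable. The idea of making the space of codes for models independent of the
presentation of the theory is taken from~\cite{BY}. Apart from elementary model
theory, the proof uses one outside result, a theorem of Rubin and Fremlin on
automorphism groups of complete Boolean algebras, which is stated in
\S\ref{s:rec}.

\section{Preliminary definitions}

This section fixes our terminology for Boolean valued models and for
interpretations. Languages are single sorted, as in~\cite{BM}. Theories are
consistent, models are nonempty, and ``definable'' means definable without
parameters.

A \emph{Boolean valued model} $\M=(B,|\M|,\val{-})$ of an $\logic$-theory $T$
consists of a Boolean algebra $B$, which need not be complete, a set $|\M|$, and
values $\val{\varphi(\bar m)}\in B$ for formulas $\varphi$ and tuples $\bar m$
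from $|\M|$. Connectives are evaluated by the Boolean operations, quantifiers by
suprema and infima over $|\M|$, and the consequences of $T$ have value~$1$. The
model is \emph{conservative} if no other sentence has value~$1$. We say that
$m=m'$ \emph{on} $b$ if $b\le\val{m=m'}$. We call $\M$ \emph{full} if the
suprema defining existential quantifiers are attained, and if for all $b,m,m'$
there is a unique element which equals $m$ on $b$ and $m'$ on $\neg b$.

An \emph{interpretation} $I$ of an $\logic'$-theory $T'$ in $T$ is given by
finitely many $\logic$-formulas $\varphi_i(\bar z_i)$, $i<p$, together with an
$\logic$-formula $\chi_{i_1\dots i_q}$ for each unnested atomic
$\logic'$-formula $\chi(z_1,\dots,z_q)$ and all $i_1,\dots,i_q<p$. In every
ordinary model $A$ of $T$, these must define an equivalence relation on the
disjoint union of the sets $\varphi_i(A)$, and a model $I(A)$ of $T'$ on the
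quotient. Two interpretations $I_1,I_2$ are \emph{definably isomorphic} if there
are formulas, independent of $A$, defining an isomorphism $I_1(A)\to I_2(A)$.
We call $I$ a \emph{bi-interpretation} if there is an interpretation $J$ of $T$
in $T'$ such that $JI$ and $IJ$ are definably isomorphic to the identity. In
that case, for $A'=I(A)$, the two-sorted structures $(A,I(A))$ and $(J(A'),A')$
may be identified, and they have uniformly the same definable relations
(cf.~\cite{BY}). If all models have at least two elements one can take $p=1$,
and these are the usual notions.

An interpretation can also be applied to a full model $\M$ of $T$. The elements
of $I(\M)$ are the families $(b_i,\bar m_i)_{i<p}$ in which the
$b_i\le\val{\varphi_i(\bar m_i)}$ are disjoint with join~$1$. Values are
computed by translating formulas, and two families are identified if their
equality has value~$1$. The result is a full model of $T'$ over the same Boolean
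algebra.

\section{Automorphism groups and statement of the theorem}

An \emph{isomorphism} $g$ of Boolean valued models is an isomorphism of their
Boolean algebras together with a bijection of their underlying sets, both
written $g$, such that $g\val{\varphi(\bar m)}=\val{\varphi(g\bar m)}$. For full
models it induces an isomorphism $I(g)$ for each interpretation $I$. If $I$ is
a bi-interpretation, the functor so obtained has $J$ as an inverse up to natural
isomorphism. In particular, $g\mapsto I(g)$ is then a group isomorphism
$\Aut(\M)\to\Aut(I(\M))$.

As in~\cite{BM}, a \emph{predicate} is a map $P\colon|\M|^q\to B$ which is
extensional, i.e., $P(\bar m)\wedge\val{\bar m=\bar m'}\le P(\bar m')$. It is
\emph{invariant} under $g$ if $gP(\bar m)=P(g\bar m)$ for all $\bar m$, and
\emph{definable} if $P=\val{\varphi(-)}$ for some formula~$\varphi$.

\begin{theorem}\label{main}
With every first order theory $T$ one can associate a full Boolean valued model
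$\M_T$ and an automorphism $\sigma$ of $\M_T$, in such a way that the following
hold.
\begin{enumerate}
\item $\M_T$ is a conservative model of $T$.
\item Every predicate which is invariant under $\sigma$ is definable.
\item Two theories $T$ and $T'$ are bi-interpretable if and only if the abstract
groups $\Aut(\M_T)$ and $\Aut(\M_{T'})$ are isomorphic.
\end{enumerate}
More precisely, for each bi-interpretation $I$ there is an isomorphism
$\theta\colon I(\M_T)\to\M_{T'}$, and the formula
\begin{equation}\label{induced}
\Phi(g)=\theta\, I(g)\,\theta^{-1}
\end{equation}
gives a bijection between bi-interpretations $I$, up to definable isomorphism,
and group isomorphisms $\Phi\colon\Aut(\M_T)\to\Aut(\M_{T'})$, up to inner
automorphisms.
\end{theorem}

\begin{remark}
(i) The first two parts contain the theorem of~\cite{BM}. The cyclic group in
the second part cannot be replaced by a finite group, whichever model is used.
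Indeed, let $T$ be the theory of an infinite set, let $F$ be a finite group of
automorphisms of a conservative model, and fix an element $m$. The predicate
$z\mapsto\bigvee_{g\in F}\val{z=gm}$ is $F$-invariant, but it is neither
constantly $0$ nor constantly $1$, so it is not definable.

(ii) The correspondence (\ref{induced}) respects composition. Hence the outer
automorphism group of $\Aut(\M_T)$ is the group of bi-interpretations of $T$
with itself, modulo definable isomorphism.
\end{remark}

We describe the model in the next section, and prove the theorem in
\S\ref{s:def} and~\S\ref{s:rec}.

\section{Construction of the model}

By a \emph{stage} we mean a countable sublanguage $\Lambda\subset\logic$. Let
$T_\Lambda$ be the set of $\Lambda$-sentences provable from $T$. An
\emph{enumeration} of a set $A$ is a map $\alpha\colon\omega\to A$ which takes
every value in $A$ infinitely often. Let $X_\Lambda$ be the set of isomorphism
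classes of triples
$$s=(A,\alpha,\rho),$$
where $A\models T_\Lambda$, $\alpha$ is an enumeration of $A$, and
$\rho\in\Z^\omega$. A \emph{box} of length $k$, with formula $\varphi$, is a set
$$\{s\mid A\models\varphi(\alpha(0),\dots,\alpha(k-1)),\
\rho(j)=c_j\text{ for }j<k\},$$
where the $c_j$ are integers. The boxes form a countable base of clopen sets for
a topology on $X_\Lambda$.

An \emph{element section} $m$ chooses for each $s$ an element $m(s)\in A$,
compatibly with isomorphisms, so that locally $m$ is one of the functions
$x_j\colon s\mapsto\alpha(j)$. An \emph{integer section} is a locally constant
map $X_\Lambda\to\Z$, such as $r_j\colon s\mapsto\rho(j)$. The word
\emph{section} covers both kinds. Clopen sets will be regarded as
$\{0,1\}$-valued sections when convenient. For element sections $\bar m$ we put
$$\val{\varphi(\bar m)}=\{s\mid A\models\varphi(\bar m(s))\},$$
which is clopen. We use the same notation for conditions on integer sections.

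For $\Lambda\subset\Lambda_1$ the reduct map $X_{\Lambda_1}\to X_\Lambda$ is
continuous. Its image is dense, because a formula consistent with $T_\Lambda$ is
satisfied in a countable model of $T_{\Lambda_1}$, and every finite sequence in
that model extends to an enumeration. So pulling back is injective on clopen
sets and on sections. It also preserves $\val{-}$. We define $\M=\M_T$ by
$$B=\varinjlim_\Lambda\,\mathrm{Clopens}(X_\Lambda),\qquad
|\M|=\varinjlim_\Lambda\,\{\text{element sections over }X_\Lambda\},$$
and we write $G=\Aut(\M)$. Any countable collection of sections comes from a
single stage, where we can argue with points.

\begin{definition}
A countable family $(b_i)$ in $B$ \emph{covers} $b$ if $b\subset\bigcup_i b_i$
at some stage, and hence at all larger ones. It is a \emph{partition} of $b$ if
in addition the $b_i$ are disjoint and below $b$. A sequence $(c_k)$ is
\emph{locally finite} if $1$ has a cover by elements each of which meets only
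finitely many $c_k$.
\end{definition}

Covers are always countable. If $(b_i)$ covers $b$, then
$b=\bigvee_i(b\wedge b_i)$. If $(b_i)$ is a partition of $b$ and the $m_i$ are
sections of the same kind, there is a section, unique on $b$, which equals $m_i$
on $b_i$ for all $i$. We say that it is obtained by \emph{mixing}.

\begin{lemma}\label{model}
$\M$ is a full and conservative model of $T$.
\end{lemma}

\begin{proof}
Connectives and provable formulas are checked pointwise. Given
$\varphi(z,\bar m)$, let $w(s)=\alpha(j)$ for the least $j$ with
$A\models\varphi(\alpha(j),\bar m(s))$, and let $w(s)=\alpha(0)$ if there is no
such $j$. Then $w$ is a section, and
$\val{\varphi(w,\bar m)}=\val{\exists z\,\varphi(z,\bar m)}$. Together with
mixing, this shows that $\M$ is a full model. A $\Lambda$-sentence has value $1$
iff it holds in all countable models of $T_\Lambda$, that is, iff $T$ proves it.
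\end{proof}

Call a finite Boolean combination of boxes \emph{finitary}. A finitary set is
independent of $\rho(j)$ for all large $j$. Every $b\in B$ is covered by boxes
below $b$, and so has a partition into finitary sets.

\begin{lemma}\label{covers}
A countable disjoint family $(b_i)$ with supremum $b$ is a partition of $b$ iff
$\bigvee_i c_i$ exists in $B$ for every choice of $c_i\le b_i$. Consequently
partitions, covers and locally finite sequences depend only on the Boolean
algebra~$B$.
\end{lemma}

\begin{proof}
The condition is necessary, by mixing. Assume that it holds. Partition each
$b_i$ into finitary sets, and list all of these as $(d_l)_{l<\omega}$. Choose
$j(l)\ge l$ such that $d_l$ is independent of $\rho(j(l))$. Mixing inside each
$b_i$ and then applying the assumption, we find $c\in B$ with
$$c\wedge d_l=d_l\wedge\val{r_{j(l)}=0}\qquad\text{for all }l.$$
Work at a stage containing all these elements, and suppose that $s\in b$ lies
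in no $d_l$. Take a box $V\le b$ containing $s$, with $V\le c$ or $V\le\neg c$.
Then $V$ meets infinitely many $d_l$, for otherwise removing them from $V$ would
leave a nonzero element below $b$ and disjoint from all $b_i$. So
$V\wedge d_l\neq0$ for some $l$ larger than the length of $V$. As $V\wedge d_l$
is independent of $\rho(j(l))$, it meets both $c$ and $\neg c$, a contradiction.

For the last assertion, note that any family $(b_i)$ covers $b$ iff the elements
$(b\wedge b_i)\setminus\bigvee_{j<i}b_j$ form a partition of $b$.
\end{proof}

In particular $G$ preserves covers. It therefore acts on integer sections, which
are just the partitions of $1$ indexed by $\Z$.

Let $\pi$ be a permutation of $\omega$ and $\eta$ a homeomorphism of
$\Z^\omega$. Pulling back along
$(A,\alpha,\rho)\mapsto(A,\alpha\circ\pi,\eta(\rho))$ at every stage gives an
automorphism of $\M$. We define $\sigma$ by taking a permutation $\pi$ without
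finite cycles, and $\eta(\rho)=\rho\circ\pi$. Thus
$$\sigma x_j=x_{\pi(j)},\qquad \sigma r_j=r_{\pi(j)}.$$
We will also use the countable subgroup $\Gamma\subset G$ obtained by letting
$\pi$ have finite support and $\eta$ be translation by a vector of finite
support.

\begin{lemma}\label{move}
\begin{enumerate}
\item Let $\delta$ be a box of length $k$ with formula $\varphi$, let
$\bar x=(x_0,\dots,x_{k-1})$, and let $\bar m\in|\M|^k$. Then
$\val{\varphi(\bar m)}$ is covered by the elements
$\gamma\delta\wedge\val{\gamma\bar x=\bar m}$, $\gamma\in\Gamma$.
\item For every finite tuple $a$ of sections and every $g\in G$, the elements
$\val{\gamma a=ga}$, $\gamma\in\Gamma$, cover $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $s\in\val{\varphi(\bar m)}$. Since $\alpha$ has infinite fibres, there
are distinct indices $i_j$ with $\alpha(i_j)=m_j(s)$ for $j<k$. Choose $\gamma$
such that, for $j<k$, $\gamma x_j=x_{i_j}$ and $(\gamma r_j)(s)$ is the value
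prescribed by $\delta$.

(ii) Cover $1$ by boxes $\delta$ on which each entry of $a$ is a constant
integer or one of the entries of $\bar x$, with the notation of (i). The
elements $g\delta$ cover $1$. We have $g\delta\le\val{\varphi(g\bar x)}$, and
$\gamma a=ga$ on $g\delta\wedge\gamma\delta\wedge\val{\gamma\bar x=g\bar x}$.
Now apply (i).
\end{proof}

A \emph{piecewise map} $t\colon b\to c$ is given by a partition $(b_i)$ of $b$
and elements $g_i\in G$ such that $(g_ib_i)$ is a partition of $c$. It sends a
section $m$ to the section $tm$, determined on $c$, which equals $g_im$ on
$g_ib_i$. Piecewise maps can be restricted, composed, inverted and joined along
partitions, and a piecewise map $1\to1$ is an automorphism. If all $g_i$ lie in
$\Gamma$, we call $t$ a \emph{$\Gamma$-map}.

For finite tuples of sections $a$ and $a'$, write $(b,a)\sim(c,a')$ if there is
a $\Gamma$-map $t\colon b\to c$ with $ta=a'$ on $c$. Write
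$(b,a)\preceq(c,a')$ if $(b,a)\sim(c_0,a')$ for some $c_0\le c$. Empty tuples
are omitted from the notation. The next lemma is a familiar
equidecomposition argument.

\begin{lemma}\label{equi}
\begin{enumerate}
\item For all $b$ and $a$ there is a partition $(e_i)_{i<\omega}$ of $b$ with
$(e_i,a)\sim(b,a)$ for every $i$.
\item If $(b_i)$ covers $b$ and $(b_i,a)\preceq(c,a')$ for every $i$, then
$(b,a)\preceq(c,a')$.
\item If $(b,a)\preceq(c,a')\preceq(b,a)$, then $(b,a)\sim(c,a')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Partition $b$ into finitary sets $d_l$ on which each entry of $a$ is a
constant or some $x_j$. Choose $j(l)$ such that $d_l$ is independent of
$\rho(j(l))$. Split $\Z$ into infinite sets $Z_i$, and put
$e_i=\bigvee_l d_l\wedge\val{r_{j(l)}\in Z_i}$. On $d_l$, a bijection
$\Z\to Z_i$ is realised piecewise by translations of the coordinate $j(l)$.
These translations preserve $d_l$, and they preserve $a$ on $d_l$.

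(ii) We may assume that $(b_i)$ is a partition. Apply (i) to $(c,a')$, and map
$b_i$ into the $i$-th piece.

(iii) Write $P$ and $Q$ for the two pairs. Then $Q$ splits into a copy of $P$
and a remainder. By (i), $P$ splits into two copies of itself. Hence $Q$ splits
into a copy of $P$ and a copy of $Q$. By symmetry so does $P$, and therefore
$P\sim Q$.
\end{proof}

\section{Proof of the theorem: definability and invariance}\label{s:def}

Part (i) of Theorem~\ref{main} is Lemma~\ref{model}. For part (ii) we project
boxes and apply compactness, as in~\cite{BM}. The additional point is that
extensionality does most of the work done there by the full symmetric group.

\begin{proposition}\label{definable}
Every $\sigma$-invariant predicate is definable.
\end{proposition}

\begin{proof}
Let $P$ be a $\sigma$-invariant $q$-ary predicate. Call a formula
$\exists\bar w\,\varphi(\bar z,\bar w)$ \emph{positive} if
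\begin{equation}\label{positive}
\val{\varphi(\bar u,\bar v)}\wedge e\le P(\bar u)
\end{equation}
for some list $\bar u,\bar v$ of sections $x_j$ with distinct indices, and some
$e\in B$ which prescribes the values of finitely many $r_j$. Define
\emph{negative} formulas in the same way, using $\neg P$.

We claim that a positive and a negative formula are never jointly consistent
with $T$. Let (\ref{positive}) witness the first, and let
$\val{\varphi'(\bar u',\bar v')}\wedge e'\le\neg P(\bar u')$ witness the second.
By applying a large power of $\sigma$ to the second inequality, we may assume
that no index $j$ occurs in both. If the two formulas were jointly consistent,
we could choose a model, an enumeration and a vector $\rho$ giving a point of
$$\val{\varphi(\bar u,\bar v)}\wedge e\wedge
\val{\varphi'(\bar u',\bar v')}\wedge e'\wedge\val{\bar u=\bar u'}.$$
But this element is below
$P(\bar u)\wedge\val{\bar u=\bar u'}\wedge\neg P(\bar u')=0$. This proves the
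claim.

Let $\bar u$ be any $q$-tuple of sections $x_j$ with distinct indices. Since
$P(\bar u)$ is covered by boxes below it, it is covered by elements
$\val{\psi(\bar u)}$ with $\psi$ positive. Likewise $\neg P(\bar u)$ is covered
using negative formulas. Apply this to one fixed $\bar u$. At a suitable stage
$\Lambda$, every $q$-tuple in every countable model of $T_\Lambda$ then
satisfies a positive or a negative $\Lambda$-formula. By compactness,
$T\vdash\psi^+\vee\psi^-$, where $\psi^+$ and $\psi^-$ are finite disjunctions
of positive and of negative formulas respectively.

By the claim, every positive formula implies $\psi^+$ in $T$, and every negative
one implies $\neg\psi^+$. Hence $P(\bar u)=\val{\psi^+(\bar u)}$ for all tuples
$\bar u$ as above. For arbitrary $\bar m$, the elements $\val{\bar m=\bar u}$
cover $1$. So $P(\bar m)=\val{\psi^+(\bar m)}$, by extensionality.
\end{proof}

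Next we show that the model is invariant under bi-interpretation.

\begin{proposition}\label{canonical}
If $I$ is a bi-interpretation of $T'$ in $T$, then $I(\M_T)\cong\M_{T'}$.
\end{proposition}

\begin{proof}
There are cofinally many pairs of stages $\Lambda,\Lambda'$ for which $I$, its
inverse $J$ and the two definable isomorphisms restrict to $T_\Lambda$ and
$T'_{\Lambda'}$. For such a pair, let $Y$ be the space of isomorphism classes of
quadruples $(A,\alpha,\beta,\rho)$, where $(A,\alpha,\rho)\in X_\Lambda$ and
$\beta$ is an enumeration of $I(A)$. Its topology is generated by the values
$\rho(j)$ and by the formulas of $(A,I(A))$ in finitely many $\alpha(j)$ and
$\beta(j)$. We construct a homeomorphism
\begin{equation}\label{absorb}
Y\to X_\Lambda,\qquad(A,\alpha,\beta,\rho)\mapsto(A,\alpha,\rho^*).
\end{equation}

Fix a list of all pairs $(i,\bar\jmath)$, where $i<p$ and $\bar\jmath$ is a tuple
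of indices of the arity of $\varphi_i$, in which each pair occurs infinitely
often. Retain the pairs with $A\models\varphi_i(\alpha(\bar\jmath))$. The classes
of the corresponding tuples form an enumeration $e_0,e_1,\dots$ of $I(A)$. The
enumerations of $I(A)$ are now exactly the concatenations
$$\beta=w_0\,e_0\,w_1\,e_1\cdots,$$
where $w_k$ belongs to the set $W_k$ of finite, possibly empty, words in
$I(A)\setminus\{e_k\}$. The words $w_k$ are uniquely determined by $\beta$.

The set $W_k\times\Z$ is countably infinite. We number it by running through a
fixed list of all pairs consisting of a word in the symbols $e_l$ and an
integer, and discarding repetitions as well as words in which the element $e_k$
occurs. Using a fixed bijection $\omega\cong\Z$, let $\rho^*(k)\in\Z$ be the
number of $(w_k,\rho(k))$. This makes (\ref{absorb}) a bijection. In either
direction, each coordinate of the output is determined by finitely many formulas
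and integer coordinates of the input. So (\ref{absorb}) is a homeomorphism. It
commutes with reducts, since the same recipe is used at all stages.

Under (\ref{absorb}), the elements of $I(\M_T)$ of stage $\Lambda$ become those
$I(A)$-valued functions on $Y$ which are locally the class of a fixed tuple of
$\alpha(j)$'s. Equivalently, they are the functions which are locally some
$\beta(j)$. The description of $Y$ is symmetric in $T$ and $T'$. Hence there is
also a homeomorphism $(A,\alpha,\beta,\rho)\mapsto(I(A),\beta,\rho^{**})$ onto
the space $X'_{\Lambda'}$ of $T'$, under which the same functions become the
element sections. These identifications preserve the values of formulas, and in
the limit they give the required isomorphism.
\end{proof}

\section{Proof of the theorem: reconstruction}\label{s:rec}

By Proposition~\ref{canonical}, every bi-interpretation gives a group
isomorphism (\ref{induced}). The main work lies in the converse.

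\begin{proposition}\label{converse}
Every group isomorphism $\Phi\colon\Aut(\M_T)\to\Aut(\M_{T'})$ has the form
\textup{(\ref{induced})} for some bi-interpretation $I$ and some $\theta$.
\end{proposition}

Write $\M=\M_T$ and $\M'=\M_{T'}$. We identify the two groups by $\Phi$, so that
one group $G$ acts on both models. Primes indicate objects belonging to $\M'$.
We will first recover the Boolean algebra (Lemma~\ref{algebra}), then the
supports of automorphisms (Lemma~\ref{local}), and then show that $x'_0$ depends
locally on finitely many coordinates of $\M$ (Lemma~\ref{finite}).

Say that $g$ is \emph{trivial on} $b$ if $gm=m$ on $b$ for all sections $m$ of
$\M$, of both kinds. Let $G(b)$ be the group of elements which are trivial on
$\neg b$. For $b\in B'$, define $G'(b)\subset G$ in the same way from $\M'$. The
following facts hold for both models.
\begin{enumerate}
\item[(G1)] $gG(b)g^{-1}=G(gb)$, and the stabiliser of $b$ is
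$G(b)\times G(\neg b)$.
\item[(G2)] If $gb\wedge b=0$, then some element of $G(b\vee gb)$ exchanges $b$
and $gb$.
\item[(G3)] If $b\ne0$, then $G(b)$ contains a copy of the alternating group
$A_5$ which acts faithfully on $B$.
\item[(G4)] Every $b$ is a disjoint join $c\vee\tau c$, with $\tau\in G(b)$ and
$\tau^2=1$.
\end{enumerate}
The first two are immediate using piecewise maps, and (G4) follows from
Lemma~\ref{equi}(i). For (G3), take a nonzero box of length $k$ below $b$, and
permute five values of $\rho(k)$ on it.

We write $[g,h]=ghg^{-1}h^{-1}$. The next two proofs use infinite repetition and
double commutators, both classical devices for homeomorphism groups
(cf.~\cite{An}).

\begin{lemma}\label{perfect}
Every element of $G(b)$ is a product of two commutators in $G(b)$.
\end{lemma}

\begin{proof}
Call $d\le b$ \emph{large} if $b\preceq d$. By Lemma~\ref{equi}, large elements
are equivalent to $b$, and they can be partitioned into infinitely many large
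elements.

First let $g\in G(b\setminus d)$ with $d$ large. There is a partition
$(b_i)_{i\in\Z}$ of $b$ into large elements with $b\setminus d\le b_0$. So there
is a $t\in G(b)$ with $tb_i=b_{i+1}$ for all $i$. Let $\hat g$ be $t^igt^{-i}$ on
$b_i$ for $i\ge0$, and the identity elsewhere. Then $g=[\hat g,t]$.

Now let $g\in G(b)$ be arbitrary. We find large $c$ and $d$ with
$d\wedge(c\vee gc)=0$. Take a partition $(e_i)_{i<\omega}$ of $b$ into large
elements, and cover $b$ by boxes $\delta_l\le e_{i(l)}\wedge ge_{j(l)}$, with
formulas $\varphi_l$. Put $u_l=\val{\exists\bar z\,\varphi_l(\bar z)}$ and
$v_l=u_l\setminus\bigvee_{l'<l}u_{l'}$. The $v_l$ are disjoint, they are fixed
by $G$, and they cover $b$. By fullness and Lemmas~\ref{move}(i)
and~\ref{equi}(ii) we have $u_l\preceq\delta_l$, and hence
$b\wedge v_l\preceq\delta_l\wedge v_l$. Choosing $k(l)\notin\{i(l),j(l)\}$, we
can therefore take
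$$c=\bigvee_l e_{k(l)}\wedge v_l,\qquad d=\bigvee_l\delta_l\wedge v_l.$$

Split $d$ into large elements $d_1$ and $d_2$. The complements of $c$ and of
$gc$ in $b\setminus d_2$ both contain $d_1$, so they are equivalent. Hence some
$h\in G(b\setminus d_2)$ agrees with $g$ on $c$, which means that
$h^{-1}g\in G(b\setminus c)$. By the first case, both $h$ and $h^{-1}g$ are
commutators.
\end{proof}

\begin{lemma}\label{kernel}
The actions of $G$ on $B$ and on $B'$ have the same kernel.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of the action on $B'$. By symmetry, it suffices to show
that $N$ acts trivially on $B$. By (G4), there are $e\in B'$ and $\tau\in G$ with
$\tau e=\neg e$. By (G1), $N=N_1\times N_2$, where $N_1=N\cap G'(e)$ and
$N_2=N\cap G'(\neg e)$. Conjugation by $\tau$ exchanges the two factors.

Say that a nonzero $b\in B$ has \emph{type} $i$ if $gb\wedge b=0$ for some
$g\in N_i$. Suppose this holds, and let $H\subset G(b)$ be a copy of $A_5$. For
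$u,v\in H$, the element $gu^{-1}g^{-1}\in G(gb)$ commutes with $H$, so
$$[[u,g],v]=[u,v].$$
Since $H$ is perfect and $N$ is normal in $G$, this gives $H\subset N$. Since
$N_i$ is normal in $N$, the same identity then gives $H\subset N_i$. Thus no
element has both types. Types pass to smaller nonzero elements, so elements of
different types are disjoint. Moreover, $N$ preserves types and $\tau$ exchanges
them.

If $N$ acts nontrivially on $B$, then so does $N_1$. So there are $g\in N_1$ and
$b\ne0$ with $gb\wedge b=0$. Both $b$ and $gb$ have type~1, while $\tau gb$ has
type~2, so these three elements are disjoint. By (G2), some $h\in G$ fixes $b$
and sends $gb$ to $\tau gb$. Then $hgh^{-1}\in N$ sends $b$ to $\tau gb$,
contradicting the preservation of types.
\end{proof}

We now use the following result of Fremlin~\cite[384D]{Fr}, which is a form of
Rubin's reconstruction theorem~\cite{Ru}. A group of automorphisms of a Boolean
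algebra has \emph{many involutions} if, for each $u\ne0$, it contains an element
of order two which fixes everything below $\neg u$.
\begin{quote}
\emph{Let $C_1,C_2$ be complete Boolean algebras, and let
$H_i\subset\Aut(C_i)$ be subgroups with many involutions. Then every group
isomorphism $H_1\to H_2$ is conjugation by an isomorphism $C_1\to C_2$.}
\end{quote}

\begin{lemma}\label{algebra}
There is a $G$-equivariant isomorphism $B\cong B'$.
\end{lemma}

\begin{proof}
The quotient of $G$ by the common kernel acts faithfully on the completions of
$B$ and of $B'$, with many involutions by (G3). So we may regard $B$ and $B'$ as
dense subalgebras of one complete algebra with a $G$-action. By symmetry, it is
enough to prove $B'\subset B$. We use Boolean ring notation.

Let the Klein four-group $\{1,v_1,v_2,v_1v_2\}$ act freely on $\Z$, and hence on
$\M$ through the coordinate $\rho(0)$. For each $v\ne1$ in this group there is
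an $e\in B$ with $ve=\neg e$. Suppose that $w\in B'$ is fixed by $v$, and let $f$
be the component of $v$ in $G'(w)$. Then $f$ acts as $v$ below $w$ and trivially
below $\neg w$. So $fe=e+w$, and $w=e+fe\in B$.

For arbitrary $u\in B'$, put $u_i=v_iu$. Then
$$u=uu_1+uu_2+u_1u_2+(u+u_1)(u+u_2).$$
Each of $uu_1$, $uu_2$, $u_1u_2$, $u+u_1$ and $u+u_2$ lies in $B'$ and is fixed
by some $v\ne1$. So each lies in $B$, and therefore $u\in B$.
\end{proof}

From now on we identify $B'$ with $B$.

\begin{lemma}\label{local}
$G(b)=G'(b)$ for every $b\in B$.
\end{lemma}

\begin{proof}
An element $g\in G(b)$ fixes $b$, so $g=g_1\chi(g)$ with $g_1\in G'(b)$ and
$\chi(g)\in G'(\neg b)$. The map $\chi$ is a homomorphism. By (G4), write
$\neg b=c\vee\tau c$ with $\tau\in G(\neg b)$. Both $g$ and $g_1$ fix $c$, so
$\chi(g)$ lies in $H=G'(c)\times G'(\tau c)$.

Let $u\in G'(c)$. Then $[g,u]\in G'(c)$ because $g$ fixes $c$, and
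$[g,u]\in G(b)$ because $u$ fixes $b$. By the latter, $[g,u]$ commutes with
$\tau$. So it also lies in $G'(\tau c)$, and is therefore trivial. The same
argument applies to $u\in G'(\tau c)$. Thus $g$ centralises $H$. Since $g_1$ does
too, $\chi(g)$ lies in the centre of $H$. Hence $\chi$ has abelian image, and it
is trivial by Lemma~\ref{perfect}. This proves $G(b)\subset G'(b)$, and the other
inclusion follows by symmetry.
\end{proof}

By Lemma~\ref{covers}, the two models have the same covers, and hence the same
piecewise maps. By Lemma~\ref{local}, two automorphisms or piecewise maps which
agree on some $b$ in one model also agree on $b$ in the other. We use these
facts freely below.

Put $n=x'_0\in|\M'|$. Call a sequence $(g_k)$ in $G$ \emph{null} if each of the
sections $x_j$ and $r_j$ of $\M$ is fixed by all but finitely many $g_k$. Each
box of $\M$ is then fixed by all but finitely many $g_k$ as well. In the next
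proof we glue such a sequence along disjoint supports, as is customary in proofs
of automatic continuity (cf.~\cite{RS}).

\begin{lemma}\label{null}
If $(g_k)$ is null, then the sequence $\val{g_kn\ne n}$ is locally finite.
\end{lemma}

\begin{proof}
By inserting terms, we may assume that $g_k=1$ for infinitely many $k$. Put
$\iota_\omega(\rho)=2\rho$ and, for $k<\omega$,
$$\iota_k(\rho)=(2\rho(0),\dots,2\rho(k-1),\,2\rho(k)+1,\,
\rho(k+1),\,\rho(k+2),\dots).$$
Then $(\rho,k)\mapsto\iota_k(\rho)$ is a homeomorphism
$\Z^\omega\times(\omega+1)\to\Z^\omega$. We apply it on the side of $T'$, where
it identifies each space $X'_{\Lambda'}$ with $X'_{\Lambda'}\times(\omega+1)$.
For $k<\omega$, the $k$-th slice is an element $U_k\in B$, and
$\iota_k\colon1\to U_k$ is a $\Gamma'$-map. Being a piecewise map, it acts on
both models. If $m$ is a section of either model, or an element of $B$, write
$m_k=\iota_k^{-1}m$. Note that $n_k=n$. The product description gives three
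facts.
\begin{enumerate}
\item[(a)] If $c_k=0$ for all $k$, then $c=0$.
\item[(b)] If $c_k=0$ for infinitely many $k$, then $(c_k)$ is locally finite.
\item[(c)] If a sequence $(d^k)$ is locally finite, then $(\iota_kd^k)$ is a
partition of an element of $B$.
\end{enumerate}
For (a) and (b), the set $c$ misses the slice at $\omega$ because it is open.
Since it is closed, it then misses a neighbourhood of each point of that slice.
For (c), the union of a locally finite family of clopen sets is clopen.

Let $m$ be a section of $\M$. We claim that the sequence $\val{m_k\ne m_{k+1}}$
is locally finite. For $i=0,1,2$, consider the homeomorphism of $\omega+1$ which
exchanges $k$ and $k+1$ for all $k\equiv i\pmod 3$, and fixes the other points.
It defines an automorphism $w_i$ of $\M'$, that is, an element of $G$. On each
$U_k$ it agrees with one of the maps $\iota_{k'}\iota_k^{-1}$ in $\M'$, and hence
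also in $\M$. So $c=\val{w_im\ne m}$ satisfies $c_k=\val{m_{k+1}\ne m_k}$ for
$k\equiv i$, and $c_k=0$ for $k\equiv i+2$. The claim follows from (b).

Consequently $1$ is covered by boxes $\delta$ of $\M$ on which $m_k$ equals, for
all large $k$, one fixed $x_j$ or one fixed integer. As $(g_k)$ is null,
$g_km_k=m_k$ on $\delta$ for all large $k$. So the sequence
$d^k=\val{g_km_k\ne m_k}$ is locally finite. By (c) and mixing, there is a
section $hm$ which equals $\iota_kg_km_k$ on $\iota_kd^k$, and $m$ elsewhere. It
satisfies
$$(hm)_k=g_km_k\qquad\text{for all }k.$$
By (a), these equations determine $hm$, and they show that $h$ preserves the
Boolean operations and the values of formulas. The null sequence $(g_k^{-1})$
provides an inverse. Thus $h$ is an automorphism of $\M$.

On $U_k$, the element $h\in G$ agrees with $\iota_kg_k\iota_k^{-1}$ in $\M$, and
hence in $\M'$. Therefore $c=\val{hn\ne n}$ has $c_k=\val{g_kn\ne n}$, and (b)
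completes the proof.
\end{proof}

Write $y_k=(x_0,\dots,x_{k-1},r_0,\dots,r_{k-1})$. Call a box $\delta$ of $\M$,
of length $k$, \emph{good} if
\begin{equation}\label{good}
\delta\wedge\val{gy_k=y_k}\le\val{gn=n}
\end{equation}
for all $g\in G$.

\begin{lemma}\label{finite}
There is a cover of $1$ by good boxes.
\end{lemma}

\begin{proof}
Let $\tau_j\in\Gamma$ exchange $x_j$ and $x_{j+1}$, and let $\lambda_j\in\Gamma$
add $1$ to $r_j$. Let $\Gamma_k$ be the group generated by the $\tau_j$ and
$\lambda_j$ with $j\ge k$. The sequence $\tau_0,\lambda_0,\tau_1,\lambda_1,\dots$
is null, and any box can be partitioned into boxes of any greater length. So by
Lemma~\ref{null}, $1$ is covered by boxes $\delta$ such that
$\tau_jn=\lambda_jn=n$ on $\delta$ for all $j\ge k$, where $k$ is the length of
$\delta$. Since $\Gamma_k$ fixes $\delta$, we have $\gamma n=n$ on $\delta$ for
all $\gamma\in\Gamma_k$. We show that such a box is good.

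First let $g\in\Gamma$, say $gx_j=x_{\pi(j)}$ and $gr_j=r_j+v_j$. Choose $l\ge k$
such that $\pi$ fixes all $j\ge l$. Split $\val{gy_k=y_k}$ into finitely many
pieces according to the equalities which hold among $x_0,\dots,x_{l-1}$, and let
$c$ be a nonzero piece. For $j<k$ we have $v_j=0$, and $x_{\pi(j)}=x_j$ on $c$.
So on $c$ the list $(x_{\pi(j)})_{k\le j<l}$ is a rearrangement of
$(x_j)_{k\le j<l}$. Thus there is a permutation $\pi_1$, supported in $[k,l)$,
with $x_{\pi_1(j)}=x_{\pi(j)}$ on $c$ for all $j$. Let $\gamma\in\Gamma_k$ be
given by $\pi_1$ and $v$. The maps of points which define $\gamma$ and $g$
coincide on $c$, so $\gamma g^{-1}$ is trivial on $c$. By Lemma~\ref{local},
$gn=\gamma n=n$ on $\delta\wedge c$. This proves (\ref{good}) for $g\in\Gamma$.
Arguing piece by piece, we obtain it for all $\Gamma$-maps $1\to1$.

Now let $g$ be arbitrary. Lemmas~\ref{move}(ii) and~\ref{equi}(ii) give
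$(1,gy_l)\preceq(1,y_l)$ for every $l$. Applied to $g^{-1}$ and the tuple
$gy_l$, they give the reverse relation. By Lemma~\ref{equi}(iii), there are
$\Gamma$-maps $u_l\colon1\to1$ with $u_ly_l=gy_l$. The sequence $(g^{-1}u_l)$ is
null, so the sequence
$$\val{u_ln\ne gn}=g\val{g^{-1}u_ln\ne n}$$
is locally finite. For $l\ge k$ we have $u_ly_k=gy_k$, and (\ref{good}) for $u_l$
yields
$$\delta\wedge\val{gy_k=y_k}\wedge\val{gn\ne n}\le\val{u_ln\ne gn}.$$
As this holds for all $l\ge k$, the left-hand side is $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{converse}]
Let $\delta$ be a good box of length $k$ with formula $\varphi$, and let
$\bar x=(x_0,\dots,x_{k-1})$. For $g,h\in G$ we have $gy_k=hy_k$ on
$g\delta\wedge h\delta\wedge\val{g\bar x=h\bar x}$, because $\delta$ prescribes
$r_0,\dots,r_{k-1}$. By (\ref{good}) for $g^{-1}h$, also $gn=hn$ there. By
Lemma~\ref{move}(i) and mixing in $\M'$, each $\bar m\in|\M|^k$ therefore gives an
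element $f_\delta(\bar m)\in|\M'|$, unique on $\val{\varphi(\bar m)}$, such that
\begin{equation}\label{f}
f_\delta(\bar m)=gn\quad\text{on}\quad g\delta\wedge\val{g\bar x=\bar m},
\qquad\text{for all }g\in G.
\end{equation}
This characterisation shows that $f_\delta$ is extensional and $G$-equivariant
on its domain $\varphi$.

Finitely many of these maps are jointly surjective. To see this, cover each good
box from Lemma~\ref{finite} by boxes of $\M'$ below it, of positive length. These
cover $1$. By compactness there are finitely many of them,
$\delta'_i\le\delta_i$ for $i<p$, whose formulas satisfy
$$T'\vdash\forall z\bigvee_{i<p}\exists\bar w\,\varphi'_i(z,\bar w).$$
Write $\varphi_i$, $\bar x_i$ and $f_i$ for the formula, the tuple and the map
belonging to the good box $\delta_i$. Let $n'\in|\M'|$. By fullness and
Lemma~\ref{move}(i) for $\M'$, the elements $g\delta'_i\wedge\val{gn=n'}$, with
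$g\in\Gamma'$ and $i<p$, cover $1$. On such an element $n'=f_i(g\bar x_i)$,
by~(\ref{f}). Mixing in $\M$ now gives a family $(b_i,\bar m_i)_{i<p}$, where the
$b_i\le\val{\varphi_i(\bar m_i)}$ form a partition of $1$, such that
\begin{equation}\label{onto}
n'=f_i(\bar m_i)\quad\text{on }b_i,\qquad i<p.
\end{equation}

For an unnested atomic $\logic'$-formula $\chi$ and $i_1,\dots,i_q<p$, the map
$$(\bar m_1,\dots,\bar m_q)\mapsto
\bigwedge_j\val{\varphi_{i_j}(\bar m_j)}\wedge
\val{\chi(f_{i_1}(\bar m_1),\dots,f_{i_q}(\bar m_q))}$$
is a $G$-invariant predicate on $\M$. By Proposition~\ref{definable}, it is
defined by an $\logic$-formula $\chi_{i_1\dots i_q}$. Let $I$ consist of these
formulas and the $\varphi_i$. In view of (\ref{onto}), the sentences saying that
$I$ defines an $\logic'$-structure have value $1$ in $\M$, so $T$ proves them.
Equation (\ref{onto}) defines a bijection $\theta$ from $I(\M)$ to $\M'$ which
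preserves the values of unnested atomic formulas, and hence of all formulas. By
conservativity again, $I$ is an interpretation of $T'$. The isomorphism $\theta$
is the identity on $B$, and it is $G$-equivariant, which is the content
of~(\ref{induced}).

It remains to see that $I$ is a bi-interpretation. We use the following
observation.
\begin{quote}
$(*)$ If $I_1,I_2$ are interpretations and $\zeta\colon I_1(\M)\to I_2(\M)$ is a
$G$-equivariant isomorphism which is the identity on $B$, then $I_1$ and $I_2$
are definably isomorphic.
\end{quote}
Indeed, the graph of $\zeta$ is given by finitely many $G$-invariant predicates
on $\M$. These are definable, and the sentences saying that they define an
isomorphism have value $1$, so $T$ proves them.

Exchanging the roles of the two theories, we obtain an interpretation $J$ and an
equivariant isomorphism $\theta'\colon J(\M')\to\M$ which is the identity on $B$.
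Apply $(*)$ to $\theta'\circ J(\theta)\colon JI(\M)\to\M$ and, over $T'$, to
$\theta\circ I(\theta')\colon IJ(\M')\to\M'$. It follows that $JI$ and $IJ$ are
definably isomorphic to the identity.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Only the last assertion is left. Given $I$, the isomorphism $\theta$ is unique
up to an automorphism of $\M'$. Definably isomorphic interpretations give
equivariantly isomorphic models $I(\M)$. So (\ref{induced}) is well defined on
classes, and it is surjective by Proposition~\ref{converse}.

Suppose that $(I_1,\theta_1)$ and $(I_2,\theta_2)$ give the same class. After
changing $\theta_2$ by an automorphism, we may assume that they give the same
$\Phi$. Then $\zeta=\theta_2^{-1}\theta_1$ is $G$-equivariant. If $\zeta$ were
not the identity on $B$, there would be a $b\ne0$ with $\zeta b\wedge b=0$. Then
$\zeta$ could not commute with an element of $G(b)$ acting nontrivially on $B$,
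and such elements exist by (G3). So $\zeta$ is the identity on $B$, and $I_1$ and
$I_2$ are definably isomorphic by $(*)$.
\end{proof}

\end{document}
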